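\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Stability of iterated time reversal in changing media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider paraxial waves that cross a random slab several times, in media that may differ from one crossing to the next. Bal and Ryzhik proved that one round trip is statistically stable in the high frequency limit, for Markovian media and mixtures of states. We prove stability for any number of crossings, for every pure state, without the Markov property, and with a rate. The limit solves a closed triangular system of radiative transfer equations with quadratic sources. It is not the composition of the single-trip limits.

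We solve this system in the It\^o-Schr\"odinger scaling with perfect mirrors and obtain a sharp threshold. Let $\sigma_*$ be the apparent absorption caused by the change of medium and $L$ the width of the slab. If $\sigma_*L<2$, an explicit deterministic combination of the iterated signals recovers the source in $L^2$, with an error that decays geometrically in the number of round trips. If $\sigma_*L\ge2$, every linear combination leaves a relative squared error of at least $\sqrt3/2$.
\end{abstract}

\section{Introduction}

A wave that is recorded, reversed in time and sent back through a random medium refocuses at its source. In the high frequency limit the focal spot is described by a transport equation and does not depend on the realization of the medium \cite{BPZ,BPR}. The procedure is often repeated. Iterated time reversal is used to select scatterers \cite{PWF} and to approximate the inverse of the propagator \cite{MTF}.

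Refocusing deteriorates when the medium changes between the two stages \cite{BV}. Bal and Ryzhik \cite{BR} proved that the cross Wigner transform of two paraxial fields in correlated media converges in probability to the solution of a radiative transfer equation, in which the mismatch appears as an absorption and a phase modulation. Their theorem assumes Markovian media and a mixture of states, and gives no rate. For a single medium, Fannjiang \cite{Fa} treated non-Markovian Gaussian fields, and Bal and Pinaud \cite{BP} estimated the fluctuations for singular data in the white noise model. Garnier and S{\o}lna \cite{GS1,GS2} analyzed fourth moments and the stability of time reversal, and Bal and Nair \cite{BN1,BN2} obtained the limits of moments of all orders. These works concern one crossing or one round trip. Their limits cannot be composed, because they are weak limits. The wave that starts a second trip contains speckle, which is invisible in the weak limit but is correlated with the medium it is about to cross.

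Here we find the limit for an arbitrary number of crossings, with arbitrary correlations between the successive media and with pseudodifferential mirrors at both ends of the slab. Theorem \ref{main} gives a closed kinetic system and a mean square error $O(\sqrt\eps)$, uniformly over all $L^2$ data. Its simplest case contains the main theorem of \cite{BR}. To our knowledge it is the first rigorous kinetic limit for repeated time reversal. As an application, we show that the absorption found in \cite{BR} can be completely undone by iteration below a sharp threshold, and not above it (Theorem \ref{threshold}).

The martingale method of \cite{BPR,BR} relies on the fields being adapted in the direction of propagation, which fails once the wave turns back. We use instead a Dyson expansion along the whole path of the wave. Crossing pairings are removed by oscillation, as in the work of Spohn \cite{Sp} and of Erd\H{o}s and Yau \cite{EY}. Non-crossing pairings that are not ladders now survive, and they produce the quadratic terms. Accardi and Lu \cite{AL} found a non-crossing structure of this kind in the weak coupling limit of quantum electrodynamics, and its combinatorics is that of operator-valued free probability \cite{Spe}. The explicit law that we meet in the It\^o-Schr\"odinger scaling is Biane's \cite{Bi1,Bi2}. In the physics literature, Gaspard and Goetschy \cite{GG} derived a related matrix transport equation for transmission eigenvalues in a fixed medium, and Liu and Zhang \cite{LZ} studied repeated echoes in many-body systems.

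Section \ref{s2} sets up the model. Section \ref{s3} states and proves the main result, with the calculations deferred to the appendices. Section \ref{s4} solves the kinetic system in the It\^o-Schr\"odinger regime. Section \ref{s5} establishes the threshold, and Section \ref{s6} concludes.

\section{Iterated time reversal in the paraxial regime}\label{s2}

\subsection{Paraxial wave equation and scaling}

The envelope of a time-harmonic beam in the medium $V_l$ solves
\begin{equation}\label{sch}
i\partial_z\psi+\frac\eps2\Delta_x\psi-\frac1{\sqrt h}V_l\Big(\frac zh,\frac x\eps\Big)\psi=0,
\qquad x\in\R^d,\quad 0\le z\le L,
\end{equation}
where $d\ge1$ and $0<h\le\eps\le1$. The choice $h=\eps$ is the paraxial regime of \cite{BR}. The choice $h=\eps^{1+\alpha}$, $\alpha>0$, is their It\^o-Schr\"odinger scaling, before the potential is formally replaced by a white noise. We treat both at once and set
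\[
\beta=h/\eps\in(0,1].
\]
The reduced wave number has been set to one by rescaling $z$ and $V_l$. We denote by $U_l(z,z')$ the unitary propagator of (\ref{sch}) from $z'$ to $z$, and by $U_0(z)=e^{i\eps z\Delta/2}$ the free propagator.

\subsection{Modeling of iterated time reversal}

Let $D=-i\nabla_x$. For $v=(\xi,y)\in\R^{2d}$, the unitary operators $T(v)=\exp i(\xi\cdot x+y\cdot\eps D)$ satisfy
\begin{equation}\label{weyl}
T(v)T(v')=e^{-\frac{i\eps}2(\xi\cdot y'-y\cdot\xi')}T(v+v'),\qquad
U_0(z)^*T(\xi,y)U_0(z)=T(\xi,y+z\xi).
\end{equation}
If $a(x,k)=\int e^{i(\xi\cdot x+y\cdot k)}\mu(dv)$ for a finite complex measure $\mu$, its Weyl quantization is $\Op(a)=\int T(v)\mu(dv)$. The norm of $\Op(a)$ is at most the total variation of $\mu$.

We call $a$ a \emph{mirror} if $\int(1+|v|)\,|\mu|(dv)<\infty$. Schwartz functions are mirrors, and so is the perfect mirror $a=1$. The array of \cite{BR}, with a smooth aperture $\chi$ and a rapidly decaying blurring kernel $f$, equals $\Op(\chi^2(x)\hat f(k))$ up to $O(\eps)$ in norm.

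An experiment consists of $n$ legs. Leg $l$ takes place in the medium $V_l$, has direction $\sigma_l=(-1)^{l-1}$, and ends at the depth $e_l$, where $e_l=L$ for odd $l$ and $e_l=0$ for even $l$. There the wave meets the mirror $a_l$. Some of the media may coincide. By reciprocity, a backward leg between two phase conjugations acts as $U_l(0,L)$.

A point of the path is a pair $P=(l,z)$, and we write $P\succ P'$ if the wave visits $P$ after $P'$. The propagator from $P'=(j,z')$ to $P=(l,z)$ is $U_l(z,z')$ when $l=j$. For $l>j$ it is
\begin{equation}\label{path}
G(P,P')=U_l(z,e_{l-1})\Op(a_{l-1})U_{l-1}(e_{l-1},e_{l-2})\cdots\Op(a_j)U_j(e_j,z').
\end{equation}
We set $G_{lj}(z)=G((l,z),(j,z))$. Then $G_{2J,1}(0)$ maps the source to the back-propagated signal after $J$ round trips. The Weyl symbol of
\[
G_{32}(z)=U_3(z,0)\Op(a_2)U_2(z,0)^*
\]
is the cross Wigner transform of two fields in the media $V_3$ and $V_2$, with initial value $a_2$.

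\section{Stability of multi-pass waves in changing environment}\label{s3}

\subsection{The main result}

The fields $V_1,\dots,V_n$ on $\R\times\R^d$ are real, measurable, centered and jointly stationary. Write $\la\tau\ra=(1+|\tau|^2)^{1/2}$. We assume that the following holds for some constant $A$.

\medskip\noindent
{\bf (H1)} We have $|V_l|\le A$, and
\[
R_{lj}(\tau,y):=\E\{V_l(\tau,y)V_j(0,0)\}=\int e^{ip\cdot y}\tilde R_{lj}(\tau,p)\frac{dp}{(2\pi)^d},
\qquad|\tilde R_{lj}(\tau,p)|\le A\la\tau\ra^{-3}\la p\ra^{-d-2}.
\]

\noindent
{\bf (H2)} For $m\ge3$, the joint cumulant of $V_{l_1}(\tau_1,y_1),\dots,V_{l_m}(\tau_m,y_m)$, as a function of $(y_1,\dots,y_m)$, is the Fourier transform of a measure $c$ of total variation
\[
\|c\|\le m^{Am}\prod_{i=2}^m\la\tau_i-\tau_1\ra^{-2}.
\]

Appendix \ref{aD} shows that these hypotheses hold for the Markovian media of \cite{BR}, and for all smooth bounded fields with a finite range of dependence.

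Define the scattering operators and the self-energies by
\begin{align}
\Phi_{lj}g(x,k)&=\int_{\R}\int_{\R^d}\tilde R_{lj}(r,k-k')e^{i\beta r(|k|^2-|k'|^2)/2}g(x,k')\frac{dk'\,dr}{(2\pi)^d},\label{Phi}\\
\Sigma_l(k)&=\int_{\sigma_lr>0}\int_{\R^d}\tilde R_{ll}(r,k-k')e^{i\beta r(|k|^2-|k'|^2)/2}\frac{dk'\,dr}{(2\pi)^d}.\label{Sigma}
\end{align}
Let $g_{jj}=1$. For $l>j$, let $g_{lj}(z,x,k)$ solve
\begin{equation}\label{system}
\begin{split}
(\partial_z+k\cdot\nabla_x)g_{lj}={}&(\sigma_j\Sigma_j-\sigma_l\Sigma_l)g_{lj}+\frac{\sigma_l-\sigma_j}2\Phi_{lj}g_{lj}\\
&+\sum_{j<q<l}\sigma_q\big(g_{lq}\,\Phi_{qj}g_{qj}-g_{qj}\,\Phi_{lq}g_{lq}\big),
\end{split}
\end{equation}
\begin{equation}\label{bc}
g_{lj}=a_{l-1}\,g_{l-1,j}\qquad\text{at }z=e_{l-1}.
\end{equation}
Each equation is linear in $g_{lj}$ and has bounded coefficients. Its source and its datum involve only shorter paths. By induction on $l-j$, the system has a unique bounded continuous solution, understood along characteristics.

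\begin{theorem}\label{main}
Assume (H1) and (H2), and let $a_1,\dots,a_{n-1}$ be mirrors. Then each $g_{lj}(z)$ is the Fourier transform of a finite measure. For all $0<h\le\eps\le1$, all $z\in[0,L]$ and all deterministic unit vectors $\phi,\psi\in L^2(\R^d)$,
\begin{equation}\label{rate}
\E\big|\la\phi,[G_{lj}(z)-\Op(g_{lj}(z))]\psi\ra\big|^2\le C\sqrt\eps .
\end{equation}
Moreover,
\begin{equation}\label{sup}
\E\sup_{0\le z\le L}\big|\la U_0(z)\phi,[G_{lj}(z)-\Op(g_{lj}(z))]U_0(z)\psi\ra\big|\le C\eps^{1/14}.
\end{equation}
The constant $C$ depends only on $d$, $n$, $L$, $A$ and the mirrors.
\end{theorem}

The vectors may depend on $\eps$ in any way. For instance, fix $\beta$ and a point $x_0$, and take the source $\eps^{-d/2}\psi_0((x-x_0)/\eps)$. In the variable $(x-x_0)/\eps$, the signal after $J$ round trips converges weakly and in probability to $g_{2J,1}(0,x_0,D)\psi_0$. No average over $x_0$ is needed.

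Also, if $G=G_{2J,1}(0)$ and $\lambda$ is a mirror, then $G^*\Op(\lambda)G$ is a path operator with $4J$ legs. The theorem therefore gives the phase space energy of the whole back-propagated field, speckle included.

For $l=3$ and $j=2$, equation (\ref{system}) reads
\begin{equation}\label{two}
(\partial_z+k\cdot\nabla_x)g=\Phi_{32}g-(\Sigma_3+\Sigma_2)g .
\end{equation}
The real part of $\Sigma_3+\Sigma_2$ is the mean of the two total cross-sections, and its imaginary part is the phase modulation. For $\beta=1$ this is the transport equation of \cite{BR}, up to the signs of the modulation and of the wave vector argument of the power spectra, for which we follow our own calculation. We thus recover \cite[Theorem 3.1]{BR} under weaker assumptions.

\begin{corollary}\label{cor}
Assume (H1), (H2) and $h=\eps$. Let $W_\eps(z)$ be the Weyl symbol of $U_3(z,0)\Op(W_0)U_2(z,0)^*$, and let $g$ solve (\ref{two}) with $g(0)=W_0\in L^2(\R^{2d})$. For every $\lambda\in L^2(\R^{2d})$, $\sup_z|\la\lambda,W_\eps(z)-g(z)\ra|\to0$ in probability.
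\end{corollary}

\noindent{\it Proof.} Both evolutions are bounded on $L^2$, by invariance of the Hilbert--Schmidt norm and by Schur's test. We may thus take $W_0$ Schwartz. Change $x$ into $x+zk$. The test functions $\lambda(x+zk,k)$, $0\le z\le L$, form a compact subset of $L^2$. It therefore suffices to test $(W_\eps-g)(z,x+zk,k)$ against a fixed Schwartz function $\lambda'$. This gives
\[
(2\pi\eps)^d\operatorname{tr}\big(\Op(\lambda')^*U_0(z)^*[G_{32}(z)-\Op(g(z))]U_0(z)\big).
\]
The trace norm of $\Op(\lambda')$ is $O(\eps^{-d})$ \cite[Chapter 9]{DS}. We apply (\ref{sup}) to each term of its singular value decomposition. \hfill$\Box$

\subsection{Proof of Theorem \ref{main}}

All the operators involved are uniformly bounded, so we may assume that $\eps$ is small. We first remove the free motion. For $P=(l,z)$ and $P'=(j,z')$, set
\[
\tilde G(P,P')=U_0(z)^*G(P,P')U_0(z').
\]
By (\ref{weyl}), the mirrors become $\tilde a_q(x,k)=a_q(x+e_qk,k)$. The potential at $Q=(q,s)$ becomes
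\[
\mathcal V(Q)=h^{-1/2}U_0(s)^*V_q(s/h,x/\eps)U_0(s).
\]
Write $\sigma(Q)=\sigma_q$, and let $dQ$ be length along the path. Duhamel's formula on each leg gives $\tilde G=\sum_{m\ge0}\tilde G_m$, where
\begin{equation}\label{dyson}
\tilde G_m(P,P')=\int_{P\succ Q_1\succ\dots\succ Q_m\succ P'}
\big[\mathcal V(Q_1)\cdots\mathcal V(Q_m)\big]\prod_{i=1}^m\big(-i\sigma(Q_i)\,dQ_i\big).
\end{equation}
The bracket means that the operators $\Op(\tilde a_q)$, $j\le q<l$, are inserted at their places along the path.

\medskip\noindent{\bf Step 1. Convergence of the expectation.} The next two lemmas are proved in Appendices \ref{aA} and \ref{aB}.

\begin{lemma}\label{mean}
There is a deterministic symbol $\tilde g(P,P')$, given by the series (\ref{series}) below, such that
\[
\|\E\tilde G(P,P')-\Op(\tilde g(P,P'))\|\le C\sqrt\eps .
\]
It is the Fourier transform of a measure that is bounded and Lipschitz in $(z,z')$ in total variation, uniformly in $\beta$.
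\end{lemma}

\begin{lemma}\label{kinetic}
For every $\beta\in[0,1]$, the functions $g_{lj}(z,x,k)=\tilde g((l,z),(j,z))(x-zk,k)$ solve (\ref{system}) and (\ref{bc}). They also satisfy $g_{lj}=g_{l,j+1}\,a_j$ at $z=e_j$.
\end{lemma}

\noindent{\bf Step 2. Convergence in probability.} Write $\tilde G_{lj}(z)=U_0(z)^*G_{lj}(z)U_0(z)$. The next lemma is proved in Appendix \ref{aC}.

\begin{lemma}\label{var}
For unit vectors $\phi,\psi$, the process $F(z)=\la\phi,\tilde G_{lj}(z)\psi\ra$ satisfies
\[
\E|F(z)-\E F(z)|^2\le C\sqrt\eps,\qquad \E|F(z)-F(z')|^4\le C|z-z'|^2 .
\]
\end{lemma}

Let $\Delta(z)=F(z)-\la\phi,\Op(\tilde g((l,z),(j,z)))\psi\ra$. By (\ref{weyl}) and Lemma \ref{kinetic}, this is the quantity inside the modulus in (\ref{sup}). Lemmas \ref{mean} and \ref{var} give $\E|\Delta(z)|^2\le C\sqrt\eps$. Replacing $\phi,\psi$ by $U_0(z)^*\phi,U_0(z)^*\psi$ yields (\ref{rate}).

They also give $\E|\Delta(z)-\Delta(z')|^4\le C|z-z'|^2$. By Kolmogorov's criterion, the H\"older seminorm of order $1/5$ of $\Delta$ has bounded expectation. Using a grid of mesh $\delta$, we get
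\[
\E\sup_z|\Delta(z)|\le C(\delta^{1/5}+\delta^{-1/2}\eps^{1/4}).
\]
The choice $\delta=\eps^{5/14}$ gives (\ref{sup}). \hfill$\Box$

\section{The It\^o-Schr\"odinger regime}\label{s4}

\subsection{Repeated round trips in two media}

Suppose that all forward legs take place in $V_1$ and all backward legs in $V_2$. This describes a two-way channel with different paths, or back-propagation in an imperfect numerical model of $V_1$. Let the mirror be $a$ at $z=L$ and $b$ at $z=0$. Then $g_{l+2,j+2}=g_{lj}$. For the moment $\beta\in[0,1]$ is arbitrary.

We count each reflection at $z=0$ with a weight $w$, and form the power series
\[
X=\sum_{q\ge0}w^qg_{2q+2,1},\quad Y=\sum_{q\ge0}w^{q+1}g_{2q+3,2},\quad
Z=\sum_{q\ge1}w^qg_{2q+1,1},\quad Z'=\sum_{q\ge1}w^qg_{2q+2,2}.
\]
Let $\mathcal D=\partial_z+k\cdot\nabla_x$. Summing (\ref{system}) gives
\[
\mathcal DZ=\mathcal DZ'=X\Phi_{12}Y-Y\Phi_{21}X .
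\]
The two boundary relations of Lemma \ref{kinetic} give $Z=Z'=wbX$ at $z=0$. Hence $Z=Z'$ everywhere. The remaining equations are
\begin{align*}
\mathcal DX&=\big[\Sigma_1+\Sigma_2+(\Phi_{11}+\Phi_{22})Z\big]X-(1+2Z)\Phi_{21}X,\\
\mathcal DY&=-\big[\Sigma_1+\Sigma_2+(\Phi_{11}+\Phi_{22})Z\big]Y+(1+2Z)\Phi_{12}Y .
\end{align*}
Since $\tilde R_{ll}(-r,p)=\overline{\tilde R_{ll}(r,p)}$, we have $2\Rea\Sigma_l=\Phi_{ll}1$. Set
\[
H=1+2Z,\qquad \Omega=i\operatorname{Im}(\Sigma_1+\Sigma_2)+\tfrac12(\Phi_{11}+\Phi_{22})H .
\]
All the round trips are then described by a single nonlinear transport problem:
\begin{equation}\label{nonlin}
\begin{gathered}
\mathcal DX=\Omega X-H\Phi_{21}X,\qquad \mathcal DY=-\Omega Y+H\Phi_{12}Y,\qquad
\mathcal DH=2(X\Phi_{12}Y-Y\Phi_{21}X),\\
X(L)=\tfrac12a(1+H(L)),\qquad Y(0)=\tfrac12wb(1+H(0)),\qquad H(0)=1+2wbX(0).
\end{gathered}
\end{equation}
It holds as an identity of power series in $w$, and has the Eilenberger form met in \cite{GG}.

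\subsection{High frequency limit of the iterated signal}

From now on the mirrors are perfect, $a=b=1$. One round trip is then the unitary operator
\[
S=U_2(L,0)^*U_1(L,0).
\]
Let $K_{lj}=\int_\R R_{lj}(r,0)\,dr$, so that $K_{12}=K_{21}$. Define
\[
\sigma_*=\tfrac12(K_{11}+K_{22})-K_{12},\qquad t=2\sigma_*L .
\]
The number $\sigma_*\ge0$ is the apparent absorption of \cite[Section 5]{BR}. We assume that $t>0$.

We shall use the following result of Biane \cite{Bi1,Bi2}; see also \cite[Section 2.4]{CDK}. The numbers
\begin{equation}\label{moments}
m_J(t)=e^{-Jt/2}\sum_{q=0}^{J-1}\frac{(-t)^q}{q!}J^{q-1}\binom J{q+1},\qquad J\ge1,
\end{equation}
are the moments of a symmetric probability measure $\nu_t$ on the unit circle, the law of free unitary Brownian motion. It has a continuous density. For $t<4$ its support is the arc
\begin{equation}\label{arc}
\{e^{i\theta}:|\theta|\le\theta_t\},\qquad\theta_t=\tfrac12\sqrt{t(4-t)}+\arccos(1-t/2)<\pi .
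\end{equation}

\begin{theorem}\label{biane}
Assume (H1) and (H2). Let $\eps\to0$ and $h/\eps\to0$. Let $\phi_\eps,\psi_\eps$ be deterministic unit vectors with $\|\eps\nabla\psi_\eps\|$ bounded. Then for each $J\ge1$,
\[
\E\big|\la\phi_\eps,(S^J-m_J(t))\psi_\eps\ra\big|^2\to0 .
\]
In particular, the spectral measure of $S$ in the state $\psi_\eps$ converges weakly, in probability, to $\nu_t$.
\end{theorem}

\noindent{\it Proof.} With perfect mirrors the symbols do not depend on $x$, so $\Op(g_{lj})$ is a Fourier multiplier. Apply dominated convergence to the series (\ref{series}). As $\beta\to0$, the symbols converge boundedly, and locally uniformly in $k$, to their values at $\beta=0$, which do not depend on $k$. Since $\|\eps\nabla\psi_\eps\|$ is bounded, Theorem \ref{main} reduces the claim to the computation of $g_{2J,1}(0)$ at $\beta=0$.

At $\beta=0$, the operator $\Phi_{lj}$ acts on constants as multiplication by $K_{lj}$, and $\Sigma_l=K_{ll}/2$. The system (\ref{nonlin}) becomes $\partial_zH=0$ and $\partial_zX=\sigma_*HX$. Thus $X(0)=\frac12(1+H)e^{-tH/2}$, and the last boundary condition gives
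\begin{equation}\label{H}
(H-1)e^{tH/2}=w(H+1).
\end{equation}
Equivalently, $Z=w(1+Z)e^{-t/2-tZ}$. The coefficient of $w^J$ in $Z$ is $g_{2J,1}(0)$, and by Lagrange inversion it equals (\ref{moments}). The last assertion follows by taking $\phi_\eps=\psi_\eps$, since trigonometric polynomials are dense in the continuous functions on the circle. \hfill$\Box$

\section{Decoherence and restoration of the focus}\label{s5}

One round trip multiplies the refocused signal by $m_1=e^{-\sigma_*L}$, in agreement with \cite{BR}, and turns the rest of the energy into speckle. If this were a true absorption, two trips would give the factor $e^{-t}$. They give instead
\[
m_2(t)=e^{-t}(1-t).
\]
Part of the speckle returns to the focus with the opposite phase, and the twice refocused signal changes sign at $\sigma_*L=1/2$.

It is natural to try to use this returning speckle by combining the iterates linearly. Define
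\[
\rho_J^\eps=\min_{c_1,\dots,c_J\in\mathbb C}\Big\|\psi_\eps-\sum_{q=1}^Jc_qS^q\psi_\eps\Big\| .
\]
The weights in this minimum may depend on the source and on the realizations of both media. The quantity $\rho_J^\eps$ is also the residual of the GMRES iteration \cite{SS} for inverting $U_1$, preconditioned by $U_2^*$.

\begin{theorem}\label{threshold}
Under the assumptions of Theorem \ref{biane}, $\rho_J^\eps$ converges in probability to a deterministic number $\rho_J(t)$.
\begin{enumerate}
\item If $\sigma_*L<2$ and $J$ is even, then $\rho_J(t)\le2\sin^J(\theta_t/2)$. This bound is achieved in the limit by the weights (\ref{cheb}), which depend only on $t$ and $J$.
\item If $\sigma_*L\ge2$, then $\rho_J(t)^2\ge\sqrt3/2$ for every $J$.
\end{enumerate}
\end{theorem}

\noindent{\it Proof.} Since $S$ is unitary, Theorem \ref{biane} shows that the Gram matrix of $\psi_\eps,S\psi_\eps,\dots,S^J\psi_\eps$ converges in probability to that of $1,w,\dots,w^J$ in $L^2(\nu_t)$. The latter is positive definite because $\nu_t$ has a density. The squared distance $(\rho_J^\eps)^2$ is a ratio of two Gram determinants. It therefore converges to
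\[
\rho_J(t)^2=\min\Big\{\int|f|^2d\nu_t:\ f\text{ a polynomial},\ \deg f\le J,\ f(0)=1\Big\}.
\]

Suppose that $t<4$. Let $\mathrm{Ch}_m$ be the Chebyshev polynomial of degree $m$, whose leading coefficient is $2^{m-1}$. Set
\begin{equation}\label{cheb}
f(w)=1-\sum_{q=1}^Jc_qw^q=2\sin^J(\theta_t/2)\;w^{J/2}\,
\mathrm{Ch}_{J/2}\Big(\frac{w+w^{-1}-1-\cos\theta_t}{1-\cos\theta_t}\Big).
\end{equation}
The right side is a polynomial of degree $J$. Its constant term is one because $1-\cos\theta_t=2\sin^2(\theta_t/2)$. On the arc (\ref{arc}), the argument of $\mathrm{Ch}_{J/2}$ lies in $[-1,1]$, so $|f|\le2\sin^J(\theta_t/2)$. Since $\|f(S)\psi_\eps\|^2\to\int|f|^2d\nu_t$ in probability, the first claim follows.

Suppose now that $t\ge4$. The function $H(w)=1+2\sum_{q\ge1}m_qw^q$ is analytic in the unit disc, and $u=\Rea H>0$ is the Poisson integral of $\nu_t$. Equation (\ref{H}) holds throughout the disc by analytic continuation, so $|H-1|^2\le e^{-tu}|H+1|^2$. As $|H-1|^2=|H+1|^2-4u$, this means that
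\[
1+2u+|H|^2=|H+1|^2\le\frac{4u}{1-e^{-tu}}=2u+2u\coth\frac{tu}2 .
\]
Using $t\ge4$ and the inequality $s\coth s\le1+s^2/3$, we get
\[
|H|^2\le2u\coth(2u)-1\le\tfrac43u^2 .
\]
Hence $\Rea H\ge\frac{\sqrt3}2|H|$ in the disc. Let $f$ be a polynomial with $f(0)=1$. For $r<1$, the mean value property of $f^2H$ gives
\[
\int_0^{2\pi}(|f|^2\Rea H)(re^{i\theta})\frac{d\theta}{2\pi}
\ge\frac{\sqrt3}2\int_0^{2\pi}|f^2H|(re^{i\theta})\frac{d\theta}{2\pi}\ge\frac{\sqrt3}2 .
\]
As $r\to1$ the left side tends to $\int|f|^2d\nu_t$, which proves the second claim. \hfill$\Box$

\medskip
The best achievable error thus jumps at $\sigma_*L=2$. Just below the threshold, one round trip refocuses a fraction of the energy close to $e^{-4}$, which is less than two percent. Iteration nevertheless recovers the source in the strong $L^2$ sense, so the speckle is removed as well. At and above the threshold, the squared error is more than $86$ percent of the energy of the source.

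Here $\eps\to0$ before $J\to\infty$. The lower bound concerns linear combinations of the iterates of $S$. It does not cover procedures that exchange the two media, or that filter the field using prior knowledge of the source.

\section{Conclusions}\label{s6}

Statistical stability persists through any fixed number of crossings of a changing medium. The linear transport equation of \cite{BR} is the first member of the closed system (\ref{system}), whose quadratic terms account for the correlation between the speckle and the media that created it. With perfect mirrors in the It\^o-Schr\"odinger scaling, these terms allow the loss of coherence to be reversed by iteration exactly when $\sigma_*L<2$.

Several questions remain open. In the paraxial regime the iterated signals are determined by (\ref{nonlin}), but we have not located the corresponding threshold. Our hypotheses exclude unbounded potentials and media that do not decorrelate in $z$. We do not claim that the exponents in (\ref{rate}) and (\ref{sup}) are optimal.

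\appendix

\section{The proof of Lemma \ref{mean}}\label{aA}

\paragraph{Truncation.} By the moment-cumulant formula, the expectation of a product of $m$ potentials is
\[
\sum_\pi\int e^{i\sum_kp_k\cdot y_k}\bigotimes_{I\in\pi}c_I(dp),
\]
where $\pi$ runs over the partitions of $\{1,\dots,m\}$ without singletons and $c_I$ is the cumulant measure of the block $I$. The same formula applies to multiplication operators separated by bounded deterministic operators. For operators of finite rank this is Fubini's theorem, and the general case follows by bounded strong approximation. By (\ref{weyl}), each $\mathcal V(q,s)$ is thereby replaced by $h^{-1/2}T((p,sp)/\eps)$.

Let $\Lambda\le nL$ be the length of the path from $P'$ to $P$. Let $b_m$ be the integral of $h^{-m/2}\|c\|$ over $m$ unordered points of this path. Each depth is visited at most $n$ times, so (H1) and (H2) give
\[
b_m\le\Lambda(Cm^A)^mh^{m/2-1}.
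\]
Set $N=\lceil|\log h|\rceil$. For small $h$ we have $C(2N)^Ah^{1/10}\le1$, and $m/2-2\ge m/10$ when $m\ge5$. Therefore
\begin{equation}\label{b}
b_2\le C\Lambda,\qquad b_3\le C\Lambda\sqrt h,\qquad b_m\le C\Lambda h\quad(4\le m\le2N).
\end{equation}

The sum of $\prod_I\|c_I\|$ over any permutation invariant family of partitions is a symmetric function of the points. In bounding it, we may thus drop the ordering in (\ref{dyson}) and gain a factor $1/m!$. For a product of two terms, of orders $m$ and $m'$, we gain $1/(m!\,m'!)$. The number $B_m$ of partitions of $m$ points satisfies $\sum_mB_ms^m/m!=\exp(e^s-1)$. Hence
\begin{equation}\label{bell}
\sum_{m,m'\ge0}\frac{C^{m+m'}B_{m+m'}}{m!\,m'!}<\infty\qquad\text{for every }C .
\end{equation}
It follows that, for a unit vector $\psi$ and uniformly in the end points,
\[
\E\|\tilde G_N\psi\|^2\le C^NB_{2N}/(N!)^2\le C'e^{-3N}\le C'h^3 .
\]
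Let $\tilde G_{\le N}=\sum_{m\le N}\tilde G_m$. We have the identity
\[
(\tilde G-\tilde G_{\le N})(P,P')=-i\int_{P\succ Q\succ P'}\sigma(Q)\,\tilde G(P,Q)\mathcal V(Q)\tilde G_N(Q,P')\,dQ .
\]
By unitarity $\|\tilde G\|\le C$, and $\|\mathcal V\|\le Ah^{-1/2}$. Thus
\begin{equation}\label{rem}
\E\|(\tilde G-\tilde G_{\le N})\psi\|^2\le Ch^2 .
\end{equation}
By (\ref{b}) and (\ref{bell}), the partitions that have a block of size at least three contribute $O(\sqrt h)$ in total. This holds both for $\E\tilde G_{\le N}$ in operator norm and for $\E|\la\phi,\tilde G_{\le N}\psi\ra|^2$. It remains to study pairings.

\paragraph{The phase of a pairing.} A pairing of $2M$ points consists of $M$ arcs. Arc $\alpha$ joins a left end $(l_\alpha,s_\alpha+hr_\alpha)$ to a right end $(j_\alpha,s_\alpha)$, where left and right refer to the operator product. So either $l_\alpha>j_\alpha$, or $l_\alpha=j_\alpha$ and $\sigma_{l_\alpha}r_\alpha>0$. The arc carries the measure
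\[
-\sigma_{l_\alpha}\sigma_{j_\alpha}\tilde R_{l_\alpha j_\alpha}(r_\alpha,p_\alpha)\,
\frac{ds_\alpha\,dr_\alpha\,dp_\alpha}{(2\pi)^d},\qquad s_\alpha\in[0,L].
\]
The sum over pairings of the ordered integrals equals $1/M!$ times the integral over all $M$-tuples of labelled arcs with ends between $P'$ and $P$. We also write each mirror as an integral of operators $T(v)$. Let $\mathfrak m$ be the product of all these measures, including the sums over the legs. Its total variation is at most $C^{M+1}$.

Put $\eta_\alpha=(p_\alpha,s_\alpha p_\alpha)$ and $v_\alpha=(0,\beta r_\alpha p_\alpha)$. By (\ref{weyl}), the two ends of $\alpha$ contribute
\[
e^{-i\beta r_\alpha|p_\alpha|^2/2}\,T(v_\alpha)T(\eta_\alpha/\eps)\qquad\text{and}\qquad T(-\eta_\alpha/\eps).
\]
Call \emph{slow} the vectors $v_\alpha$ and the Fourier variables of the mirrors, and let $\bar v$ be their sum. A slow vector is \emph{inside} $\alpha$ if its factor stands between $T(\eta_\alpha/\eps)$ and $T(-\eta_\alpha/\eps)$.

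We multiply all the factors using (\ref{weyl}). The phases due to the two ends of an arc cancel against any slow vector outside it. They also cancel against any arc that does not cross it. The product is therefore
\begin{equation}\label{phase}
\exp i\big(\eps^{-1}\Theta_0+\Theta_1+\eps\Theta_2\big)\;T(\bar v),
\end{equation}
where
\[
\Theta_0=\sum_{\alpha\gamma\alpha\gamma}(s_\alpha-s_\gamma)\,p_\alpha\cdot p_\gamma,\qquad
\Theta_1=\sum_\alpha\Big(-\frac{\beta r_\alpha|p_\alpha|^2}2+\sum_{(\xi,y)\text{ inside }\alpha}p_\alpha\cdot(s_\alpha\xi-y)\Big).
\]
The first sum runs over the pairs of arcs whose ends appear in the order $\alpha,\gamma,\alpha,\gamma$. The phase $\Theta_2$ comes from pairs of distinct slow factors, and is bounded by the sum of $|v||v'|$ over these pairs. For a given order of the factors, $\Theta_2$ and $\bar v$ do not depend on the $s_\alpha$.

\paragraph{Crossing pairings.} Split the crossing configurations according to the smallest label $\alpha$ of a crossed arc. Fix all the variables except $s_\alpha$. The order of the ends, and their membership in the path, can change only when $s_\alpha$ or $s_\alpha+hr_\alpha$ passes the depth of another end or one of $0,L,z,z'$. The domain of $s_\alpha$ thus consists of at most $4M+5$ intervals, on each of which the order is fixed. These intervals do not depend on the momenta.

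On one such interval, choose an arc $\gamma$ that crosses $\alpha$. The dependence of (\ref{phase}) on $s_\alpha$ is through an affine phase with slope
\[
\eps^{-1}p_\alpha\cdot(\pm p_\gamma+\zeta).
\]
The vector $\zeta$ collects the momenta of the other arcs crossing $\alpha$, and $\eps$ times the variables $\xi$ of the mirrors inside $\alpha$. It does not depend on $p_\alpha$ or $p_\gamma$. The integral over the interval has norm at most
\[
\min\Big(L,\frac{2\eps}{|p_\alpha\cdot(\pm p_\gamma+\zeta)|}\Big)\le\frac{\sqrt{2L\eps}}{|p_\alpha\cdot(\pm p_\gamma+\zeta)|^{1/2}} .
\]
Uniformly in $\zeta$, we have
\[
\iint\frac{\la p\ra^{-d-2}\la p'\ra^{-d-2}}{|p\cdot(p'+\zeta)|^{1/2}}\,dp'\,dp
\le C\int\frac{\la p\ra^{-d-2}}{|p|^{1/2}}\,dp<\infty .
\]
By (H1), the remaining integrals cost at most $C^M$. The crossing pairings therefore contribute at most $\sum_MC^MM^2\sqrt\eps/M!\le C'\sqrt\eps$.

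\paragraph{Non-crossing pairings.} Here $\Theta_0=0$. The slow vectors have bounded first moments, and distinct slow vectors depend on distinct variables. Dropping $\eps\Theta_2$ thus costs at most $\eps\,C^{M+1}(M+n)^2/M!$.

Next we move the left end of each arc to the depth $s_\alpha$. When both ends lie on the same leg, we regard them as adjacent. This changes the order or the admissibility of a configuration only if $|s_\alpha-s_\gamma|\le h(|r_\alpha|+|r_\gamma|)$ for some $\alpha\ne\gamma$, or if some $s_\alpha$ is within $h|r_\alpha|$ of $\{0,L,z,z'\}$. By (H1), this set has $|\mathfrak m|$-measure at most $C^MM^2h$.

Let $\mathcal N_M(P,P')$ be the set of non-crossing configurations of $M$ arcs, with both ends of each arc $\alpha$ at the depth $s_\alpha$ and between $P'$ and $P$. Define
\begin{equation}\label{series}
\tilde g(P,P')(x,k)=\sum_{M\ge0}\frac1{M!}\int_{\mathcal N_M(P,P')}e^{i\Theta_1}e^{i\bar v\cdot(x,k)}\,d\mathfrak m .
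\end{equation}
This is the Fourier transform of a measure of total variation at most $\sum_MC^{M+1}/M!$. The terms with $2M>N$ contribute $O(h)$. Collecting the errors and using $h\le\eps$, we obtain the estimate of the lemma.

Finally, moving $z$ or $z'$ by $\delta$ changes only the domain of integration in (\ref{series}), by a set of measure at most $C^MM\delta$. This proves the Lipschitz bound. \hfill$\Box$

\section{The proof of Lemma \ref{kinetic}}\label{aB}

The form of $\Theta_1$ shows that an arc with parameters $(s,r,p)$ has two effects in (\ref{series}). It produces the factor
\[
e^{i\beta r(k\cdot p-|p|^2/2)}=e^{i\beta r(|k|^2-|k-p|^2)/2},
\]
and it causes everything inside it to be evaluated at $(x+sp,k-p)$. Let $\Phi^s_{qq'}$ be the operator (\ref{Phi}) with $g(x,k')$ replaced by $g(x+s(k-k'),k')$. After integration in $r$ and $p$, an arc between two different legs $q>q'$ applies $-\sigma_q\sigma_{q'}\Phi^s_{qq'}$ to its interior. An arc within leg $q$ has an empty interior and gives $-\Sigma_q$.

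Consider the arc that contains the leftmost end $Q=(q,s)$, and let $Q'=(q',s)$ be its other end. Since there are no crossings, each other arc lies either between $Q'$ and $Q$ or between $P'$ and $Q'$. Let $\tilde a(P,Q)$ be the product of the $\tilde a$'s between $Q$ and $P$. Summing the absolutely convergent series, we get
\begin{equation}\label{left}
\tilde g(P,P')=\tilde a(P,P')-\int\tilde a(P,Q)\Big(\Sigma_q\,\tilde g(Q,P')
+\sum_{q'<q}\sigma_q\sigma_{q'}\Phi^s_{qq'}[\tilde g(Q,Q')]\;\tilde g(Q',P')\Big)dQ .
\end{equation}
The same decomposition at the rightmost end gives
\begin{equation}\label{right}
\tilde g(P,P')=\tilde a(P,P')-\int\Big(\tilde g(P,Q')\,\Sigma_{q'}
+\sum_{q>q'}\sigma_q\sigma_{q'}\,\tilde g(P,Q)\,\Phi^s_{qq'}[\tilde g(Q,Q')]\Big)\tilde a(Q',P')\,dQ' .
\end{equation}
In both formulas, $Q$ and $Q'$ are restricted to lie between $P'$ and $P$.

Let $l>j$, $P=(l,z)$, $P'=(j,z')$ and $z<z'$. Write $\tilde g_{lq}(z)=\tilde g((l,z),(q,z))$. Differentiating (\ref{left}) in $z$ and (\ref{right}) in $z'$ gives
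\begin{align*}
\partial_z\tilde g(P,P')&=-\sigma_l\Sigma_l\,\tilde g(P,P')-\sum_q\sigma_q\,\Phi^z_{lq}[\tilde g_{lq}(z)]\;\tilde g((q,z),P'),\\
\partial_{z'}\tilde g(P,P')&=\sigma_j\Sigma_j\,\tilde g(P,P')+\sum_q\sigma_q\,\tilde g(P,(q,z'))\;\Phi^{z'}_{qj}[\tilde g_{qj}(z')].
\end{align*}
Both sums contain all $q$ with $j<q<l$. The first also contains $q=j$ when $(j,z)\succ(j,z')$, that is, when $\sigma_j=-1$. The second also contains $q=l$ when $(l,z)\succ(l,z')$, that is, when $\sigma_l=-1$.

The right sides extend continuously to $z=z'$, with $\tilde g(P,P)=1$. We add the two equations, integrate along $z'=z+\delta$, and let $\delta\to0$. The two extra terms combine into
\[
\big(\mathbf 1_{\sigma_j=-1}-\mathbf 1_{\sigma_l=-1}\big)\Phi^z_{lj}\tilde g_{lj}
=\frac{\sigma_l-\sigma_j}2\,\Phi^z_{lj}\tilde g_{lj}.
\]
The substitution $\tilde g_{lj}(z,x,k)=g_{lj}(z,x+zk,k)$ turns $\partial_z$ into $\partial_z+k\cdot\nabla_x$ and $\Phi^z$ into $\Phi$. This gives (\ref{system}).

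When $z=e_{l-1}$, leg $l$ has zero length. The mirror $a_{l-1}$ then lies outside every arc and factors out of (\ref{series}), which gives (\ref{bc}). The relation at $z=e_j$ follows in the same way. \hfill$\Box$

\section{The proof of Lemma \ref{var}}\label{aC}

\paragraph{A dispersive estimate.} We claim that for all unit vectors $\phi,\psi$,
\begin{equation}\label{disp}
\int_0^L\!\!\int_{\R^d}\la p\ra^{-d-2}\,\big|\la\phi,T((p,sp)/\eps)\psi\ra\big|^2dp\,ds\le C\sqrt\eps .
\end{equation}
Rescale unitarily by $x=\eps y$, and set $s=\eps\tau$. The matrix element becomes
\[
\int e^{ip\cdot y}\,\overline{\phi_\tau(y)}\,\psi_\tau(y)\,dy,
\]
where $\phi_\tau,\psi_\tau$ are the images of two unit vectors under $e^{i\tau\Delta/2}$. Let $1/\varrho=1/2-1/(4d)$. The exponent conjugate to $\varrho/2$ is $2d$, and the weight $\la p\ra^{-d-2}$ lies in every $L^q$. By the H\"older and Hausdorff--Young inequalities, the integral in $p$ is at most $C\|\phi_\tau\|_\varrho^2\|\psi_\tau\|_\varrho^2$.

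The Strichartz inequality $\|e^{i\tau\Delta/2}f\|_{L^8(\R;L^\varrho)}\le C\|f\|_2$ holds because $2/8+d/\varrho=d/2$ \cite{KT}. H\"older's inequality on $[0,L/\eps]$ then bounds the left side of (\ref{disp}) by $C\eps(L/\eps)^{1/2}$.

\paragraph{The variance.} By (\ref{rem}), we may replace $\tilde G$ by $\tilde G_{\le N}$. The variance is then a sum over $m,m'\le N$ and over the partitions of $m+m'$ points in which some block meets both copies. Those with a block of size at least three contribute $O(\sqrt h)$ by Appendix \ref{aA}. There remain the pairings in which some arc links the two copies.

By (\ref{weyl}), the modulus of a matrix element of a product of operators $T(v)$ depends only on the sum of the vectors $v$, and not on their order. After taking moduli and summing over these pairings, the integrand is thus symmetric in the points of each copy. We drop the ordering and gain $1/(m!\,m'!)$.

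In each pairing, choose one linking arc, with depths $s,s'$ and momentum $p$, and fix all the other variables. The integrand of this arc is bounded by
\[
\frac Ch\Big\la\frac{s-s'}h\Big\ra^{-3}\la p\ra^{-d-2}\,
\big|\la\phi,T((p,sp)/\eps)\psi_1\ra\big|\;\big|\la\phi,T(-(p,s'p)/\eps)\psi_2\ra\big| ,
\]
where $\psi_1,\psi_2$ are unit vectors that depend only on the other variables. Bound the product of the two matrix elements by half the sum of their squares. In each of the two terms, integrate first in the depth that does not appear in the matrix element, and then use (\ref{disp}). The result is $O(\sqrt\eps)$. The other arcs cost at most $C^{m+m'}$, and (\ref{bell}) sums the series.

\paragraph{The increments.} Let $\delta=|z-z'|$ and $u_q=U_0(z')^*U_q(z',z)U_0(z)$. By the group property, $F(z)=\la u_l\phi,\tilde G_{lj}(z')u_j\psi\ra$. Hence
\[
|F(z)-F(z')|\le C\big(\|(u_l-1)\phi\|+\|(u_j-1)\psi\|\big).
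\]
It suffices to prove that $\E\|(u-1)\phi\|^4\le C\delta^2$ for $u=u_l$ or $u_j$. If $\delta\le h$, this follows from $\|u-1\|\le Ah^{-1/2}\delta\le A\sqrt\delta$.

If $\delta>h$, we use $\|(u-1)\phi\|^2=-2\Rea\la\phi,(u-1)\phi\ra$ and expand $u$ as in (\ref{dyson}), on a single leg of length $\Lambda=\delta$. The first order term is skew-adjoint and drops out. The second moment of the terms of orders $2,\dots,N$ involves only partitions of at least four points. Such a partition has either at least two blocks, or a single block of size at least four. By (\ref{b}), (\ref{bell}) and (\ref{rem}),
\[
\E\|(u-1)\phi\|^4\le C(\delta^2+\delta h+h^2)\le3C\delta^2 .
\]
This completes the proof. \hfill$\Box$

\section{Media that satisfy the hypotheses}\label{aD}

Recall that a joint cumulant of order $m$ equals
\begin{equation}\label{cum}
\sum_\pi(-1)^{|\pi|-1}(|\pi|-1)!\prod_{I\in\pi}\E\prod_{i\in I}V_{l_i}(\tau_i,y_i),
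\end{equation}
and that $\sum_\pi|\pi|!\le m^m$, since the left side counts ordered partitions.

\paragraph{The Markovian media of \cite{BR}.} There, $V_l(\tau,\cdot)$ is the Fourier transform of a random measure with uniformly bounded total variation and support in a fixed ball, and the correlation functions decay rapidly. This gives (H1).

These measures form a stationary Markov process whose semigroup converges to equilibrium in $L^\infty$ at a rate $Ce^{-\alpha\tau}$. Let $\Delta$ be the largest gap between consecutive times among $\tau_1,\dots,\tau_m$. By the Markov property, the joint law of the variables on the two sides of this gap is within $Ce^{-\alpha\Delta}$, in total variation, of the product of the two marginal laws.

Formula (\ref{cum}) defines the measure $c$, with expectations of tensor products of the random measures in place of the moments. It vanishes under the product law. Hence $\|c\|\le C^mm^me^{-\alpha\Delta}$. Finally,
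\[
\Delta\ge m^{-2}\sum_i|\tau_i-\tau_1|,\qquad e^{-\alpha|\tau|/m^2}\le Cm^4\la\tau\ra^{-2},
\]
and (H2) follows.

\paragraph{Media with a finite range of dependence.} Suppose that the fields and their derivatives in $y$ up to order $2d+2$ are bounded. Suppose also that their restrictions to two subsets of $\R^{1+d}$ at distance more than one are independent. A cumulant of order $m$ then vanishes unless all the points are within distance $m$ of the first.

By stationarity, set $y_1=0$, and apply $\prod_{i\ge2}(1-\Delta_{y_i})^{d+1}$. The result is a cumulant of bounded variables, so it is at most $(Cm)^m$ by (\ref{cum}). The Fourier transform of the cumulant in $y_2,\dots,y_m$ is therefore bounded by
\[
(Cm)^{(d+1)m}\prod_{i\ge2}\la p_i\ra^{-2d-2}\,\mathbf 1_{|\tau_i-\tau_1|\le m}.
\]
This gives (H1) and (H2).

\end{document}
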